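\documentclass[11pt,a4paper,twoside,leqno]{amsart}
\usepackage[centering,totalwidth=390pt,totalheight=600pt]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools,stmaryrd}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem*{Thm*}{Theorem}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rk}[Thm]{Remark}

\newcommand{\V}{\mathcal V}
\newcommand{\E}{\mathcal E}
\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\Pos}{\mathrm{Pos}}
\newcommand{\Cpo}{\omega\mathrm{Cpo}}
\newcommand{\Mnd}{\mathrm{Mnd}}
\newcommand{\Cmd}{\mathrm{Cmd}}
\newcommand{\Cof}{\mathrm{Cof}}
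\newcommand{\op}{\mathrm{op}}
\newcommand{\ob}{\operatorname{ob}}
\newcommand{\cod}{\operatorname{cod}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\get}{\mathsf{get}}
\newcommand{\then}{\mathbin{;}}
\newcommand{\dbr}[1]{\llbracket #1\rrbracket}

\begin{document}
\title[Costructure--cosemantics and the G\"odel--Dummett law]
{The costructure--cosemantics adjunction\\ and the G\"odel--Dummett law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garner proved that the costructure--cosemantics adjunction between
accessible monads and accessible comonads on $\Set$ is idempotent, and
that its fixpoints are the presheaf monads and comonads of small
categories. We remove the hypothesis of accessibility, and determine
exactly over which Grothendieck toposes the result holds.

Over any such topos, we construct the adjunction between all strong
monads and all strong comonads, and show that both adjoints are computed
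by internal behaviour categories. We prove that the adjunction is
idempotent if and only if the topos satisfies the G\"odel--Dummett law
$(p\Rightarrow q)\vee(q\Rightarrow p)$. In that case its fixpoints
correspond to the internal categories with enough sections, and these
are all the internal categories if and only if the topos is Boolean. We
also construct the adjunction over posets and over $\omega$-cpos, and
show that it is not idempotent over either.
\end{abstract}
\maketitle

\section{Introduction}

In Moggi's account of effects~\cite{Moggi}, a notion of computation is a
strong monad $T$ on a cartesian closed category $\V$. The environments
in which its computations can be run are the \emph{comodels} of Power
and Shkaravska~\cite{PS}, called \emph{runners} by
Uustalu~\cite{Uustalu}. A comodel is an object $S$ of states, equipped
with maps $TA\times S\to A\times S$ which take a computation and an
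initial state to a result and a final state.

For $\V=\Set$ and accessible $T$, comodels were analysed completely by
Garner~\cite{Garner}. They are the coalgebras for a comonad $T^\bullet$,
the \emph{cosemantics} of $T$, and the functor $T\mapsto T^\bullet$ has
a left adjoint $Q\mapsto Q^\circ$, called \emph{costructure}. The two
constructions are the Sweedler dual and the dual of Katsumata, Rivas and
Uustalu~\cite{KRU}. The main theorem of~\cite{Garner} says that this
adjunction is idempotent, and that its fixpoints are the \emph{presheaf
monads} and \emph{presheaf comonads}
\[
 T_\B A=\prod_{b\in\ob\B}(A\times\B_b)\qquad\text{and}\qquad
 Q_\B X=\sum_{b\in\ob\B}X^{\B_b}
\]
of small categories $\B$, where $\B_b$ is the set of arrows out of $b$.

Semantics often needs a base other than $\Set$: domains for recursion,
presheaves for local state or guarded recursion, nominal sets for names.
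The introduction to~\cite{Garner} accordingly asks for an understanding
of enriched versions of the adjunction, with recursion in mind. The
question we address is whether the theorem survives such a change of
base. Our first result is that the adjunction itself does, and needs no
accessibility.

\begin{Thm*}
Let $\V$ be a locally presentable cartesian closed category with a
cogenerating set. Taking comodels gives the right adjoint in an
adjunction
\begin{equation}\label{eq:adj}
 (-)^\circ\colon\Cmd(\V)\rightleftarrows\Mnd(\V)^\op\colon(-)^\bullet
\end{equation}
between all strong comonads and all strong monads on $\V$. If $\V$ is a
Grothendieck topos, then every $T^\bullet$ is the presheaf comonad, and
every $Q^\circ$ the presheaf monad, of an explicitly given internal
category.
\end{Thm*}

One might now expect idempotency over every topos. This is false, and
our main result locates the boundary. Say that an internal category has
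\emph{enough sections} if, in the internal logic, each arrow $f\in\B_b$
is the value at $b$ of some element of $\prod_x\B_x$.

\begin{Thm*}
Over a Grothendieck topos $\E$, the adjunction~\eqref{eq:adj} is
idempotent if and only if $\E$ satisfies the G\"odel--Dummett law
\begin{equation}\label{eq:GD}\tag{GD}
 \forall p,q\in\Omega.\ (p\Rightarrow q)\vee(q\Rightarrow p).
\end{equation}
In this case the fixpoints are the presheaf monads, and the presheaf
comonads of internal categories with enough sections. Every presheaf
comonad is a fixpoint if and only if $\E$ is Boolean.
\end{Thm*}

Thus Garner's theorem holds word for word precisely over the Boolean
Grothendieck toposes, and there it holds for all strong monads and
comonads. Idempotency extends further, for instance to the topos of
trees used for guarded recursion, but not to graphs or simplicial sets.

The logic enters as follows. A command of $T_\B$ is a section, choosing
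one arrow out of every object. To recover $\B$ from $T_\B$, we need each
arrow to occur in a section, and we need two sections which agree at $b$
to be identified at $b$ by the equations of the monad. Over $\Set$, both
facts follow by distinguishing the cases $x=b$ and $x\ne b$. The first
fact really needs excluded middle, but for the second a finer case
distinction, permitted by~\eqref{eq:GD}, is enough. Without it, two
sections may be identified only through a long chain of equations. By
gluing chains of unbounded length we produce a command which appears
only on the second trip round the adjunction. The same idea applies to
domains.

\begin{Thm*}
The adjunction~\eqref{eq:adj} is not idempotent over posets, nor over
$\omega$-cpos. However, over either base, $T^\bullet$ is a fixpoint
whenever $T$ is generated by operations of discrete arity.
\end{Thm*}

The closest subsequent work to~\cite{Garner} is that of Garner, Renata
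and Wu~\cite{GRW}, who obtain an idempotent adjunction between
accessible monads on $\Set$ and localic categories. They enrich the
space of behaviours while keeping the monads on $\Set$, and list other
bases as future work; our results concern those other bases, and do not
subsume theirs. Sweedler duals of accessible monads on locally
presentable closed categories were studied by McDermott, Rivas and
Uustalu~\cite{MRU}. Fairbanks, Carlson and Spivak~\cite{FCS} attach a
small category to an arbitrary comonad on $\Set$, so we claim no novelty
for that passage. Admissible behaviours and the two behaviour categories
are due to~\cite{Garner}, and we adapt them to the enriched setting. Our
main contributions are the two logical characterisations and the
counterexamples. We do not give a criterion for idempotency over an
arbitrary cartesian closed base.

The paper is arranged as follows. Section~\ref{sec:strong} fixes our
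conventions and proves that duals of strong functors exist, and
Section~\ref{sec:presheaf} recalls presheaf monads and comonads in a
topos. In Section~\ref{sec:adj} we build the adjunction, and in
Section~\ref{sec:calc} we calculate its two functors over a topos.
Section~\ref{sec:idem} proves the main theorem. Finally,
Section~\ref{sec:ex} treats particular toposes, and then posets and
$\omega$-cpos.

\section{Strong monads and their comodels}\label{sec:strong}

\subsection{Bases}

\begin{Defn}[Base]
A \emph{base} is a locally presentable cartesian closed category $\V$
with a small cogenerating set.
\end{Defn}

Every Grothendieck topos is a base, cogenerated by the power objects of
a set of generators. So are the category $\Pos$ of posets, and the
category $\Cpo$ of posets with joins of $\omega$-chains and maps
preserving these joins; both are cogenerated by $\{0<1\}$. We shall use
two standard facts about a locally presentable category~\cite{AR}: it is
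complete and well-powered, and every limit-preserving functor from its
opposite to $\Set$ is representable.

We reason in the internal language of $\V$, so that $x\in X$ denotes a
generalised element. A \emph{strong} functor $F$ is a $\V$-enriched
endofunctor, acting by maps $Y^X\times FX\to FY$, and a transformation
is strong if it is natural with respect to all generalised elements of
$Y^X$. Strong monads and comonads, with their strong morphisms, form
categories $\Mnd(\V)$ and $\Cmd(\V)$ in a larger universe. On $\Set$,
every functor and transformation is strong in a unique way.

For a strong monad $T$ we follow the notation of~\cite{Garner}. We
suppress the unit, writing $a\in TA$ when $a\in A$; in particular
$\ast\in T1$. For $t\in TA$ and $u\in(TC)^A$ we write $t(u)\in TC$ for
the substitution, and we put
\[
 t\gg v=t(\lambda a.\,v)\qquad\text{and}\qquad t^\flat=t\gg\ast\in T1.
\]
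The operation $\gg$ is associative, and $t\gg v=t^\flat\gg v$.

\begin{Defn}[Comodel]
A \emph{comodel} of $T$ is an object $S$ with maps
$TA\times S\to A\times S$, written $(t,s)\mapsto\dbr t(s)$, such that
\[
 \dbr a(s)=(a,s)\qquad\text{and}\qquad
 \dbr{t(u)}(s)=\dbr{u_a}(s')\ \text{ where }(a,s')=\dbr t(s).
\]
\end{Defn}

These axioms imply that $\dbr{-}$ is strongly natural in $A$.

\subsection{Duals}
For a strong functor $F$, write $\pi\colon FX\to F1$ for the image of
the map $X\to1$. The next lemma is what frees us from accessibility.

\begin{Lemma}\label{lem:dual}
Let $F$ be a strong endofunctor of a base $\V$, and let $A\in\V$. The
strong transformations $I\times F(-)\to A\times(-)$ form a representable
functor of $I$. The representing object $F^\circ A$ satisfies
$F^\circ A\cong A^{F1}\times F^\circ1$, where $(a,m)$ corresponds to the
transformation $x\mapsto(a(\pi x),m(x))$.
\end{Lemma}

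\begin{proof}
A strong transformation from $I\times F(-)$ to the constant functor at
$A$ is the same as a map $I\times F1\to A$. It therefore suffices to
treat strong transformations $\alpha\colon I\times F(-)\to\mathrm{id}$.
If $K$ lies in the cogenerating set and $g\colon X\to K$, then
$g\alpha_X=\alpha_K(I\times Fg)$. Hence $\alpha$ is determined by the
components $\alpha_K$, and these transformations form a small set. This
set takes colimits in $I$ to limits, since products preserve colimits in
each variable, and strong naturality consists of equations between maps
out of the objects $I\times Y^X\times FX$. So it is representable.
\end{proof}

The formula in the lemma makes $F^\circ$ a strong functor. We treat an
element of $F^\circ A$ as a strongly natural family of maps
$FX\to A\times X$.

\section{Presheaf monads and comonads}\label{sec:presheaf}

In this section $\E$ is a Grothendieck topos. The material is known:
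see~\cite{AU} for the case of $\Set$, \cite{GK} for strong
transformations between polynomial functors,
and~\cite[Corollary~5.12]{SS} for internal cofunctors. We include the
short proofs that we need. Composition in an internal category is
written in diagrammatic order, as $f\then g$.

\begin{Defn}[Presheaf monad and comonad]
Let $\B$ be an internal category in $\E$. Its \emph{presheaf comonad} is
$Q_\B X=\sum_bX^{\B_b}$, with
\begin{equation}\label{eq:QB}
 \varepsilon(b,\varphi)=\varphi(1_b),\qquad
 \delta(b,\varphi)=\bigl(b,\lambda f.\,(\cod f,\lambda g.\,
 \varphi(f\then g))\bigr).
\end{equation}
Its \emph{presheaf monad} is $T_\B A=\prod_b(A\times\B_b)$, with unit
$a\mapsto\lambda b.\,(a,1_b)$, and with the substitution of $u$ into
$t=\lambda b.\,(a_b,f_b)$ given by
\begin{equation}\label{eq:TB}
 t(u)_b=(c,f_b\then g)\qquad\text{where }(c,g)=(u_{a_b})_{\cod f_b}.
\end{equation}
We write $\Gamma\B=T_\B1=\prod_b\B_b$ for the object of \emph{sections}.
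Strong monads and comonads isomorphic to these are also called presheaf
monads and comonads.
\end{Defn}

\begin{Lemma}\label{lem:yoneda}
Let $(E_i)_{i\in I}$ be a family in $\E$, with total object $E\to I$.
Every strong transformation $\alpha_X\colon\sum_iX^{E_i}\to X$ has the
form $(i,\varphi)\mapsto\varphi(e_i)$ for a unique section
$e\colon I\to E$.
\end{Lemma}

\begin{proof}
Let $\iota_i\colon E_i\to E$ be the inclusion. We are forced to put
$e_i=\alpha_E(i,\iota_i)$. Given $\varphi\in X^{E_i}$, define
$\hat\varphi\colon E\to\Omega^X$ by
$\hat\varphi(e)=\{x: e\in E_i\text{ and }\varphi(e)=x\}$. Then
$\hat\varphi\iota_i$ is $\varphi$ followed by the singleton map, so two
uses of strong naturality give
\[
 \hat\varphi(e_i)=\alpha_{\Omega^X}(i,\hat\varphi\iota_i)
 =\{\alpha_X(i,\varphi)\}.
\]
Taking $\varphi=\iota_i$ shows that $e_i\in E_i$, and the equation then
says that $\varphi(e_i)=\alpha_X(i,\varphi)$.
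\end{proof}

\begin{Defn}[Cofunctor]
A \emph{cofunctor} $\B\rightsquigarrow\C$ consists of a map
$F\colon\ob\B\to\ob\C$ and an internal family of maps
$F_b\colon\C_{Fb}\to\B_b$ such that
\[
 F_b(1_{Fb})=1_b,\qquad F(\cod F_bg)=\cod g,\qquad
 F_b(g\then h)=F_bg\then F_{\cod F_bg}h.
\]
Internal categories and cofunctors form a category $\Cof(\E)$.
\end{Defn}

\begin{Prop}\label{prop:ff}
Sending $F$ to $(b,\varphi)\mapsto(Fb,\varphi F_b)$ defines a fully
faithful functor $Q_{(-)}\colon\Cof(\E)\to\Cmd(\E)$.
\end{Prop}

\begin{proof}
A strong transformation $Q_\B\to Q_\C$ consists of its component $F$ at
$1$, together with a strong transformation
$\sum_{b}\sum_{g\in\C_{Fb}}X^{\B_b}\to X$. By Lemma~\ref{lem:yoneda} it
has the stated form for a unique family $F_b$. By~\eqref{eq:QB}, it
preserves counits just when $\varphi(F_b1_{Fb})=\varphi(1_b)$, and
comultiplications just when
\[
 \bigl(\cod g,\lambda h.\,\varphi(F_b(g\then h))\bigr)=
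 \bigl(F(\cod F_bg),\lambda h.\,\varphi(F_bg\then F_{\cod F_bg}h)\bigr),
\]
for all $b$, $\varphi$ and $g$. The cofunctor axioms imply these
equations, and follow from them on taking $\varphi=\iota_b$.
\end{proof}

\section{The costructure--cosemantics adjunction}\label{sec:adj}

Throughout this section, $\V$ is an arbitrary base.

\subsection{The cosemantics comonad}
Let $T$ be a strong monad. By Lemma~\ref{lem:dual}, an element
$\gamma\in T^\circ X$ is a family $TA\to A\times X$ of the form
\[
 \gamma(t)=(\beta(t),\varphi(t^\flat))\qquad
 \text{with }\beta\in T^\circ1\text{ and }\varphi\in X^{T1}.
\]
We write $\gamma=(\beta,\varphi)$. Naturality gives $\beta(a)=a$ and
$\beta(t\gg a)=a$.

\begin{Defn}[Admissibility]
We call $\gamma=(\beta,\varphi)$ \emph{admissible} if
\begin{equation}\label{eq:adm}
 \gamma(t(u))=\gamma(t\gg u_{\beta(t)})
\end{equation}
for all objects $A,C$, all $t\in TA$ and all $u\in(TC)^A$. The
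admissible elements form a subobject $T^\bullet X$ of $T^\circ X$; it is
an intersection of equalisers, which exists as $\V$ is complete and
well-powered. Elements of $T^\bullet1$ are \emph{admissible behaviours}.
\end{Defn}

Since $t(u)^\flat=t(\lambda a.\,u_a^\flat)$, the pair $(\beta,\varphi)$
is admissible just when $\beta$ is an admissible behaviour and
\begin{equation}\label{eq:inv}
 \varphi(t(u))=\varphi(t\gg u_{\beta(t)})\qquad
 \text{for all $A$, all $t\in TA$ and all $u\in(T1)^A$.}
\end{equation}
In particular, $T^\bullet$ is a strong subfunctor of $T^\circ$. For
$m\in T1$ we write $\partial_m\gamma=\gamma(m\gg-)$.

\begin{Prop}\label{prop:cosem}
The functor $T^\bullet$ is a strong comonad, with
\[
 \varepsilon(\gamma)=\varphi(\ast)\quad\text{and}\quad
 \delta(\gamma)=(\beta,\lambda m.\,\partial_m\gamma)
 \qquad\text{for }\gamma=(\beta,\varphi).
\]
Its coalgebras are the comodels of $T$.
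\end{Prop}

\begin{proof}
Let $\gamma$ be admissible. Then so is $\partial_m\gamma$, because
$m\gg t(u)=(m\gg t)(u)$. For $u\in(T1)^A$ we have
$t(u)\gg v=t(\lambda a.\,u_a\gg v)$, and so
$\partial_{t(u)}\gamma=\partial_{t\gg u_{\beta(t)}}\gamma$. Thus
$\delta(\gamma)$ satisfies~\eqref{eq:inv}. The comonad laws follow from
$\partial_\ast\gamma=\gamma$ and
$\partial_n\partial_m\gamma=\partial_{m\gg n}\gamma$.

A strongly natural family $\dbr-\colon TA\times S\to A\times S$ is the
same as a map $S\to T^\circ S$, say $s\mapsto\gamma_s=(\beta_s,\varphi_s)$.
Put $s\cdot m=\varphi_s(m)$. The first comodel axiom says that
$s\cdot\ast=s$, which is the counit law for a coalgebra. The second says
that
\begin{equation}\label{eq:key}
 \gamma_s(t(u))=\gamma_{s\cdot t^\flat}(u_{\beta_s(t)}).
\end{equation}
For constant $u$, this says that $\partial_m\gamma_s=\gamma_{s\cdot m}$
for all $m$. Granted that, \eqref{eq:key} says exactly that $\gamma_s$
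is admissible. So~\eqref{eq:key} holds just when the map lands in
$T^\bullet S$ and satisfies the comultiplication law.
\end{proof}

\subsection{The costructure monad}
Let $Q$ be a strong comonad. For $t\in Q^\circ A$, put
$t^\sharp=t_{QX}\delta\colon QX\to A\times QX$. Following~\cite{KRU}, we
make $Q^\circ$ a strong monad by setting
\begin{equation}\label{eq:costr}
 a(q)=(a,\varepsilon q)\qquad\text{and}\qquad
 t(u)(q)=u_a(q')\ \text{ where }(a,q')=t^\sharp(q).
\end{equation}
Indeed, naturality and the comonad laws give
$(A\times\varepsilon)t^\sharp=t$, $a^\sharp(q)=(a,q)$ and
$t(u)^\sharp(q)=u_a^\sharp(q')$, and the monad laws follow. Note also
that $\pi\delta=\pi$. Both $(-)^\circ$ and $(-)^\bullet$ act on
morphisms by precomposition.

\begin{Thm}\label{thm:adj}
There is a bijection, natural in $T$ and $Q$, between strong monad
morphisms $T\to Q^\circ$ and strong comonad morphisms $Q\to T^\bullet$.
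Thus we have the adjunction~\eqref{eq:adj}.
\end{Thm}

\begin{proof}
Strong transformations $g\colon T\to Q^\circ$ and $f\colon Q\to T^\circ$
both correspond to families $TA\times QX\to A\times X$ which are
strongly natural in each variable. Write
$f(q)=\gamma_q=(\beta_q,\varphi_q)$, so that $g(t)(q)=\gamma_q(t)$, and
put $q\cdot m=\varphi_{\delta q}(m)\in QX$. By naturality $\beta_q$
depends only on $\pi q$, whence $\beta_{\delta q}=\beta_q$ and
$g(t)^\sharp(q)=(\beta_q(t),q\cdot t^\flat)$.

Now $g$ preserves units just when $\varphi_q(\ast)=\varepsilon q$, which
says that $f$ preserves counits. It preserves substitution just
when~\eqref{eq:key} holds with $q$ in place of $s$. As before, this says
that each $\gamma_q$ is admissible and that
$\partial_m\gamma_q=\gamma_{q\cdot m}$. The last equation says that $f$
preserves comultiplications.
\end{proof}

For accessible monads and comonads on $\Set$, this is the adjunction
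of~\cite[\S4]{Garner}.

\begin{Defn}[Fixpoint]
A strong comonad $Q$ is a \emph{fixpoint} if the unit
$Q\to Q^{\circ\bullet}$ is invertible, and a strong monad $T$ is a
\emph{fixpoint} if the counit $T\to T^{\bullet\circ}$ is invertible. The
adjunction is \emph{idempotent} if every $T^\bullet$ is a fixpoint;
equivalently, by a standard argument, if every $Q^\circ$ is.
\end{Defn}

\subsection{The cosemantics of a costructure monad}
Fix a strong comonad $Q$, and write $B=Q1$ and $M=Q^\circ1$, so that
$Q^\circ A\cong A^B\times M$. Let $\get\in Q^\circ B$ be the family
$q\mapsto(\pi q,\varepsilon q)$. By~\eqref{eq:costr}, we have
$\get\gg v=v$ and
\begin{equation}\label{eq:get}
 \get(\mu)(q)=\mu(\pi q)(q)\qquad\text{for }\mu\in(Q^\circ C)^B.
\end{equation}

\begin{Prop}\label{prop:round}
There is an isomorphism of strong functors
\[
 Q^{\circ\bullet}X\cong\{(b,\varphi)\in B\times X^M:
 \varphi(\get(\mu))=\varphi(\mu(b))\text{ for all }\mu\in M^B\},
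\]
under which the unit is $q\mapsto(\pi q,\lambda m.\,m(q))$. The map
\[
 \kappa\colon M\to(Q^{\circ\bullet})^\circ1,\qquad
 \kappa(m)(b,\varphi)=\varphi(m),
\]
is a split monomorphism, and $Q^\circ$ is a fixpoint if and only if
$\kappa$ is invertible.
\end{Prop}

\begin{proof}
For $t=(a,m)\in Q^\circ A$ we have $t^\flat=m$, and
\eqref{eq:costr} and~\eqref{eq:get} give
\begin{equation}\label{eq:nf}
 t(u)=\get(\lambda x.\,t\gg u_{a(x)}).
\end{equation}
Let $(\beta,\varphi)$ be admissible, and put $b=\beta(\get)$. Taking $u$
to be the unit in~\eqref{eq:nf} yields
$\beta(t)=\beta(\get\gg t\gg a(b))=a(b)$. So $\beta$ is determined by
$b$, and~\eqref{eq:inv} at $t=\get$ is the stated condition on
$\varphi$.

Conversely, given $(b,\varphi)$ as stated, define
$\gamma(a,m)=(a(b),\varphi(m))$. Then $\gamma(\get(\mu))=\gamma(\mu(b))$
for every $\mu\in(Q^\circ C)^B$. In the first component this
is~\eqref{eq:get} at the element $b\in Q1$, and in the second it is the
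hypothesis on $\varphi$ applied to $\lambda x.\,\mu(x)^\flat$.
By~\eqref{eq:nf}, $\gamma$ is admissible.

The unit and counit are both given by evaluation. So the unit is as
stated, and the counit at $Q^\circ$ has components $A^B\times\kappa$.
Precomposition with the unit is a retraction of $\kappa$.
\end{proof}

\section{Calculating cosemantics and costructure}\label{sec:calc}

We now take the base to be a Grothendieck topos $\E$, and internalise
the behaviour categories of~\cite[\S\S5--6]{Garner}.

\subsection{The behaviour category of a strong monad}

\begin{Defn}[Behaviour category of a monad]
Let $T$ be a strong monad on $\E$. Let
$R\subseteq T^\bullet1\times T1\times T1$ be the union, over all objects
$A$, of the images of the maps
\[
 T^\bullet1\times TA\times(T1)^A\to T^\bullet1\times T1\times T1,\qquad
 (\beta,t,u)\mapsto(\beta,t(u),t\gg u_{\beta(t)}).
\]
The union exists because the subobjects form a small complete lattice.
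Let $\sim_\beta$ be the internal equivalence relation on $T1$ generated
by the fibre $R_\beta$. The category $\B_T$ has object of objects
$T^\bullet1$, and $(\B_T)_\beta=T1/{\sim_\beta}$, with
\[
 \cod[m]_\beta=\partial_m\beta,\qquad 1_\beta=[\ast]_\beta,\qquad
 [m]_\beta\then[n]_{\partial_m\beta}=[m\gg n]_\beta.
\]
\end{Defn}

\begin{Thm}\label{thm:cosem}
These formulae define an internal category with enough sections, and
$T^\bullet\cong Q_{\B_T}$ as strong comonads.
\end{Thm}

\begin{proof}
Images and unions are stable under pullback, so~\eqref{eq:inv} says that
$\varphi$ is constant on $\sim_\beta$-classes. Hence
$T^\bullet X\cong\sum_\beta X^{T1/\sim_\beta}$. Take
$X=\sum_\beta T1/{\sim_\beta}$ and $\gamma=(\beta,\lambda n.\,[n]_\beta)$.
By Proposition~\ref{prop:cosem}, the element
\[
 \partial_m\gamma=(\partial_m\beta,\lambda n.\,[m\gg n]_\beta)
\]
is admissible and depends only on $[m]_\beta$. This says that codomains
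and composites are well defined. The category axioms follow from the
monoid laws for $\gg$, and the counit and comultiplication of
Proposition~\ref{prop:cosem} become~\eqref{eq:QB}. Finally, $[m]_\beta$
is the value at $\beta$ of the section $\lambda\beta'.\,[m]_{\beta'}$.
\end{proof}

\subsection{The behaviour category of a strong comonad}
Let $Q$ be a strong comonad on $\E$. For $b\colon I\to Q1$, the pullback
$Q_bX=I\times_{Q1}QX$ is a strong functor of $X$. The strong
transformations $Q_b\to\mathrm{id}$ form a representable functor of
$b\in\E/Q1$, by the proof of Lemma~\ref{lem:dual} and the stability of
colimits under pullback. We write $((\B_Q)_b)_{b\in Q1}$ for the
representing family. Thus an element $\tau\in(\B_Q)_b$ is a strongly
natural family $Q_bX\to X$, and $Q^\circ1\cong\prod_b(\B_Q)_b$.

For such a $\tau$, put $\tau^\sharp=\tau_{QX}\delta\colon Q_bX\to QX$,
which makes sense as $\pi\delta=\pi$. Define
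$\cod\tau=\tau^\sharp_1(b)\in Q1$. By naturality, $\tau^\sharp$ lands in
$Q_{\cod\tau}X$.

\begin{Defn}[Behaviour category of a comonad]
The category $\B_Q$ has object of objects $Q1$, and arrows and codomains
as above. The identity $1_b$ is the restriction of $\varepsilon$, and
$\tau\then\upsilon=\upsilon\tau^\sharp$.
\end{Defn}

The category axioms follow from $\varepsilon\tau^\sharp=\tau$,
$\varepsilon^\sharp=\mathrm{id}$ and
$(\upsilon\tau^\sharp)^\sharp=\upsilon^\sharp\tau^\sharp$.

\begin{Thm}\label{thm:costr}
We have $Q^\circ\cong T_{\B_Q}$ as strong monads. For an internal
category $\C$ we have $\B_{Q_\C}\cong\C$, and so $Q_\C^\circ\cong T_\C$.
\end{Thm}

\begin{proof}
Lemma~\ref{lem:dual} gives $Q^\circ A\cong\prod_b(A\times(\B_Q)_b)$,
compatibly with units. If $t=\lambda b.\,(a_b,\tau_b)$,
then~\eqref{eq:costr} says that $t(u)$ restricts on $Q_b$ to
$u_{a_b}\tau_b^\sharp$. Since $\tau_b^\sharp$ lands in
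$Q_{\cod\tau_b}$, this is~\eqref{eq:TB}.

When $Q=Q_\C$, Lemma~\ref{lem:yoneda} identifies the elements of
$(\B_Q)_b$, at every stage of definition, with the maps
$\tau_f(b,\varphi)=\varphi(f)$ for $f\in\C_b$. By~\eqref{eq:QB},
$\tau_f^\sharp(b,\varphi)=(\cod f,\lambda g.\,\varphi(f\then g))$. Hence
this identification preserves codomains, identities and composites.
\end{proof}

We use this to make $T_{(-)}=(Q_{(-)})^\circ$ a functor
$\Cof(\E)\to\Mnd(\E)^\op$. By Proposition~\ref{prop:ff} and
Theorems~\ref{thm:adj} and~\ref{thm:cosem}, it has the right adjoint
$T\mapsto\B_T$.

\section{Idempotency}\label{sec:idem}

In this section $\E$ remains a Grothendieck topos, and statements about
elements are read in its internal logic.

\subsection{Recognising fixpoints}
Let $\B$ be an internal category with object of objects $B$. For
$Q=Q_\B$, we have $M=\Gamma\B$, and~\eqref{eq:get} says that $\get$
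takes diagonals:
\[
 \get(\mu)_y=\mu(y)_y\qquad\text{for }\mu\in(\Gamma\B)^B.
\]
For $b\in B$, let $\sim_b$ be the equivalence relation on $\Gamma\B$
generated by the pairs $(\get(\mu),\mu(b))$. The two members of such a
pair agree at $b$, so evaluation induces a map
\[
 \ev_b\colon\Gamma\B/{\sim_b}\to\B_b.
\]
The category $\B$ has enough sections just when every $\ev_b$ is
surjective.

\begin{Prop}\label{prop:fix}
Let $\B$ be an internal category in $\E$.
\begin{enumerate}[(i)]
\item $Q_\B$ is a fixpoint if and only if every $\ev_b$ is bijective.
\item $T_\B$ is a fixpoint if and only if every element of
$\prod_b\Gamma\B/{\sim_b}$ is of the form $\lambda b.\,[n]_b$ for some
$n\in\Gamma\B$.
\end{enumerate}
\end{Prop}

\begin{proof}
By Proposition~\ref{prop:round}, we have
$T_\B^\bullet X\cong\sum_bX^{\Gamma\B/\sim_b}$, and the unit at $Q_\B$
is $(b,\varphi)\mapsto(b,\varphi\circ\ev_b)$. This is invertible if
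$\ev$ is. The converse follows on taking $X=\Omega$, since the power
object functor of $\E/B$ reflects isomorphisms. For~(ii),
Lemma~\ref{lem:yoneda} identifies the monomorphism $\kappa$ with
$n\mapsto\lambda b.\,[n]_b$.
\end{proof}

\subsection{The G\"odel--Dummett law is sufficient}

\begin{Prop}\label{prop:suff}
If $\E$ satisfies~\eqref{eq:GD}, then for every internal category $\B$,
every $\ev_b$ is injective.
\end{Prop}

\begin{proof}
Let $m,n\in\Gamma\B$ with $m_b=n_b$. For $x,y\in B$, consider the truth
values
\[
 P=(x=y)\qquad\text{and}\qquad R=(x=y\Rightarrow y=b).
\]
By~\eqref{eq:GD}, either $P\Rightarrow R$ or $R\Rightarrow P$. The first
alternative is equivalent to $R$, so $R\vee(R\Rightarrow P)$ holds. If
both disjuncts hold, then $P$ and $R$ hold, so that $y=b$ and $m_y=n_y$.
We may therefore define $\mu\in(\Gamma\B)^B$ by
\[
 \mu(x)_y=\begin{cases}n_y&\text{if }R,\\
 m_y&\text{if }R\Rightarrow P.\end{cases}
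\]
When $x=b$, the condition $R$ holds, and so $\mu(b)=n$. When $x=y$, the
condition $R\Rightarrow P$ holds, and so $\get(\mu)=m$. Thus
$m\sim_bn$.
\end{proof}

\subsection{The G\"odel--Dummett law is necessary}
We construct a single internal category $\mathbb H$ whose presheaf monad
detects the failure of~\eqref{eq:GD}. Its object of objects is a wedge
of countably many copies of $\Omega\times\Omega$. It has only
endomorphisms, and these form half-lines which collapse to a point over
the centre of the wedge. We write $\N$ for the natural numbers object,
whose order is decidable.

\begin{Defn}[The category $\mathbb H$]
Let $B$ be the quotient of $\N\times\Omega\times\Omega$ in which
$[k,p,q]=[k',p',q']$ just when either $(k,p,q)=(k',p',q')$, or
$p\wedge q\wedge p'\wedge q'$ holds. Put $o=[0,\top,\top]$, and define
$z\colon B\to\Omega$ by $z[k,p,q]=p\wedge q$.

For $r\in\Omega$, let $H_r\subseteq\Omega^\N$ consist of those sequences
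$h$ for which there exists $j\in\N$ with
\[
 h_i=\top\text{ for }i<j,\qquad h_j\geqslant r,\qquad
 h_i=r\text{ for }i>j.
\]
Any such $j$ is called a \emph{level} of $h$. Two elements of $H_r$ with
a common level have their pointwise join in $H_r$, and if $h,h'$ have
levels $j<j'$, then $h\leqslant h'$. So $H_r$ is a monoid under join,
whose unit is the constant sequence $r$.

The category $\mathbb H$ has object of objects $B$, and $\mathbb H_y$ is
the monoid $H_{z(y)}$, all of whose elements have codomain $y$.
\end{Defn}

Levels need not be unique, but we do have that
\begin{equation}\label{eq:level}
 \text{if $h\in H_r$ has levels $j$ and $j'$ with $j'\geqslant j+2$,
 then $r$ holds.}
\end{equation}
Indeed, $h_{j+1}$ is then equal both to $r$ and to $\top$.

For $j\in\N$, define $m^j\in\Gamma\mathbb H$ and
$\mu^j\in(\Gamma\mathbb H)^B$ by
\begin{align*}
 m^j_y&=(\underbrace{\top,\dots,\top}_j,\ z(y),\ z(y),\ z(y),\dots),\\
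 \mu^j(x)_y&=(\underbrace{\top,\dots,\top}_j,\ z(x)\vee z(y),\ z(y),\
 z(y),\dots).
\end{align*}
Then $\get(\mu^j)=m^j$ and $\mu^j(o)=m^{j+1}$. By induction,
\begin{equation}\label{eq:mj}
 m^j\sim_om^0\qquad\text{for all }j\in\N.
\end{equation}
The next lemma shows that, unless~\eqref{eq:GD} holds, each generating
step of $\sim_o$ changes levels by a bounded amount.

\begin{Lemma}\label{lem:step}
Let $d=[k,p,q]\in B$ and $\mu\in(\Gamma\mathbb H)^B$. If $j$ is a level
of $\mu(o)_d$ and $j''$ is a level of $\get(\mu)_d$, then either
$|j-j''|\leqslant2$, or $(p\Rightarrow q)\vee(q\Rightarrow p)$.
\end{Lemma}

\begin{proof}
Put $c=[k,p,\top]$, so that $p$ implies $c=o$, while $q$ implies $c=d$.
Let $j'$ be a level of $\mu(c)_d$.

Suppose that $|j-j'|\geqslant2$. If $p$ holds, then $\mu(c)_d=\mu(o)_d$
has both levels $j$ and $j'$, so $z(d)=p\wedge q$ holds
by~\eqref{eq:level}. Thus $p\Rightarrow q$. Suppose instead that
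$|j'-j''|\geqslant2$. If $q$ holds, then
$\mu(c)_d=\mu(d)_d=\get(\mu)_d$ has both levels $j'$ and $j''$, so again
$p\wedge q$ holds. Thus $q\Rightarrow p$. In the remaining case,
$|j-j''|\leqslant2$.
\end{proof}

\begin{Prop}\label{prop:nec}
If $T_{\mathbb H}$ is a fixpoint, then $\E$ satisfies~\eqref{eq:GD}.
\end{Prop}

\begin{proof}
Define $s\in\prod_y\Gamma\mathbb H/{\sim_y}$ by
\[
 s_y=[m^k]_y\qquad\text{for }y=[k,p,q].
\]
If $y$ also equals $[k',p',q']$, then either $k=k'$ or $y=o$; so $s$ is
well defined by~\eqref{eq:mj}. By Proposition~\ref{prop:fix}(ii), there
is $n\in\Gamma\mathbb H$ with $s_y=[n]_y$ for all $y$. Applying $\ev_y$,
we find that
\begin{equation}\label{eq:n}
 n_y=m^k_y\qquad\text{for }y=[k,p,q].
\end{equation}
Taking $y=o$ gives $n\sim_om^0$. So there exist $\ell\in\N$ and a chain
\[
 n=n^0,\ n^1,\ \dots,\ n^\ell=m^0
\]
in which each consecutive pair is, in one order or the other, of the
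form $(\get(\mu),\mu(o))$.

Let $p,q\in\Omega$, and write $D$ for
$(p\Rightarrow q)\vee(q\Rightarrow p)$. Put $k=2\ell+2$ and $d=[k,p,q]$.
We claim that, for each $i\leqslant\ell$, either $D$ holds or $n^i_d$
has a level which is at least $k-2i$. For $i=0$ this
follows from~\eqref{eq:n}, and Lemma~\ref{lem:step} provides the
inductive step. Taking $i=\ell$, either $D$ holds, or $m^0_d$ has a
level which is at least $2$. But $m^0_d$ also has level $0$, so in the
second case $p\wedge q$ holds by~\eqref{eq:level}. In both cases we
obtain $D$.
\end{proof}

\subsection{The main theorems}

\begin{Thm}\label{thm:main}
For a Grothendieck topos $\E$, the following are equivalent:
\begin{enumerate}[(i)]
\item The costructure--cosemantics adjunction over $\E$ is idempotent;
\item Every presheaf monad is a fixpoint;
\item $\E$ satisfies the G\"odel--Dummett law.
\end{enumerate}
When these hold, the monads which are fixpoints are exactly the presheaf
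monads, and the comonads which are fixpoints are exactly the presheaf
comonads of internal categories with enough sections. The category of
presheaf monads is then dually equivalent to the full subcategory of
$\Cof(\E)$ on the categories with enough sections.
\end{Thm}

\begin{proof}
We have (i)$\Rightarrow$(ii) since $T_\B\cong Q_\B^\circ$, and
(ii)$\Rightarrow$(iii) by Proposition~\ref{prop:nec}. Assume~(iii). By
Propositions~\ref{prop:fix}(i) and~\ref{prop:suff}, $Q_\B$ is a fixpoint
just when $\B$ has enough sections. So every $T^\bullet$ is a fixpoint
by Theorem~\ref{thm:cosem}, giving~(i).

Any fixpoint lies in the essential image of one of the adjoints, and so
is a presheaf monad or comonad by Theorems~\ref{thm:cosem}
and~\ref{thm:costr}. This gives the description of the fixpoints. The
last claim follows from Proposition~\ref{prop:ff}, as an adjunction
restricts to an equivalence between its fixpoints.
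\end{proof}

\begin{Thm}\label{thm:bool}
For a Grothendieck topos $\E$, the following are equivalent:
\begin{enumerate}[(i)]
\item Every presheaf comonad is a fixpoint;
\item The functor $T_{(-)}\colon\Cof(\E)\to\Mnd(\E)^\op$ is fully
faithful;
\item $\E$ is Boolean.
\end{enumerate}
\end{Thm}

\begin{proof}
The functor $T_{(-)}$ is fully faithful just when the unit of its
adjunction with $T\mapsto\B_T$ is invertible. The fully faithful functor
$Q_{(-)}$ takes this unit to that of~\eqref{eq:adj}, so
(i)$\Leftrightarrow$(ii). If $\E$ is Boolean, then it
satisfies~\eqref{eq:GD}, and each arrow $f\in\B_b$ extends to a section
whose other values are identities. So (iii)$\Rightarrow$(i) by
Theorem~\ref{thm:main}.

Assume~(i). Let $\B$ have object of objects $\Omega$ and only
endomorphisms, with $\B_p=\{i\in\{0,1\}: i=1\Rightarrow p\}$ under the
operation of maximum. By Proposition~\ref{prop:fix}(i), there is
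$m\in\Gamma\B$ with $m_\top=1$. Let $p\in\Omega$. If $m_p=1$, then $p$
holds. If $m_p=0$, then $p\ne\top$, so $\neg p$ holds. Thus $\E$ is
Boolean.
\end{proof}

\begin{Cor}
The costructure--cosemantics adjunction extends to all monads and all
comonads on $\Set$. The extension is idempotent, and its fixpoints are
the presheaf monads and comonads of small categories.\qed
\end{Cor}

\begin{Rk}
Presheaf monads and comonads are composites of adjoint functors between
locally presentable categories, and so are accessible. Hence, over a
topos, \eqref{eq:adj} restricts to accessible monads and comonads, and
Theorems~\ref{thm:main} and~\ref{thm:bool} hold equally for the
restriction.
\end{Rk}

When idempotency fails, it cannot be restored by applying the adjoints
finitely many more times. This is a formal fact, valid over any base.

\begin{Lemma}\label{lem:iterate}
For any adjunction $L\dashv R$, the object $RX$ is a fixpoint if and
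only if $LRX$ is. Dually, $LY$ is a fixpoint if and only if $RLY$ is.
\end{Lemma}

\begin{proof}
Write $\mathsf u$ and $\mathsf c$ for the unit and counit, and put
$Y=RX$. By a triangle identity, $LY$ is a fixpoint just when
$L\mathsf u_Y$ is invertible, and this is so if $Y$ is a fixpoint.
Conversely, suppose $L\mathsf u_Y$ is invertible. As
$R\mathsf c_X\circ\mathsf u_Y=1$, the map
$e=\mathsf u_Y\circ R\mathsf c_X$ satisfies $Le=1$. So
$\mathsf u_{RLY}\circ e=RLe\circ\mathsf u_{RLY}=\mathsf u_{RLY}$. Since
$\mathsf u_{RLY}$ is split monic, $e=1$, and $\mathsf u_Y$ is
invertible.
\end{proof}

\section{Examples and applications}\label{sec:ex}

\subsection{Toposes}
The topos $[\mathcal C^\op,\Set]$ is Boolean just when $\mathcal C$ is a
groupoid. It satisfies~\eqref{eq:GD} just when, of any two arrows in
$\mathcal C$ with a common codomain, one factors through the other;
see~\cite{Johnstone}, or~\cite[\S2]{Caramello}. So each of the three
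possibilities left by our theorems occurs.

\begin{Ex}
The toposes of $G$-sets and of nominal sets are Boolean. Over these, the
adjunction is idempotent, and its fixpoints on either side correspond to
all internal categories.
\end{Ex}

\begin{Ex}
The topos of trees $[\omega^\op,\Set]$ of~\cite{BMSS}
satisfies~\eqref{eq:GD}. So does the topos $[\mathrm{Inj},\Set]$ used to
model local state~\cite{PP}, since an injection $n\to m'$ factors
through any injection $n\to m$ with $m\leqslant m'$. Neither topos is
Boolean. Over these, the adjunction is idempotent, but some presheaf
comonads are not fixpoints.
\end{Ex}

\begin{Ex}
The toposes of directed graphs and of simplicial sets do not
satisfy~\eqref{eq:GD}, as the two vertices of an edge show. Over these,
the adjunction is not idempotent. By Lemma~\ref{lem:iterate}, no term of
the sequence
$T_{\mathbb H},T_{\mathbb H}^\bullet,T_{\mathbb H}^{\bullet\circ},\dots$
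is a fixpoint.
\end{Ex}

\subsection{Posets and \texorpdfstring{$\omega$}{omega}-cpos}
For the rest of the paper, $\V$ is $\Pos$ or $\Cpo$; in the first case,
references to continuity and joins should be ignored. Here $1$ is a
generator, so we may reason with actual points, and a natural
transformation between strong functors is automatically strong. The
order on $F^\circ1$ is pointwise.

\begin{Thm}\label{thm:cpo}
The costructure--cosemantics adjunction over $\V$ is not idempotent.
\end{Thm}

\begin{proof}
Let $B$ consist of a top element $o$ and pairwise incomparable elements
$d_0,d_1,\dots$ below it. Let $F$ be the infinite fence
$f_0<f_1>f_2<f_3>\cdots$, and let $N=\{e\}+F$ be the monoid with unit
$e$ in which $fg=f$ for all $f\in F$ and $g\in N$. These posets have
finite height, so they lie in $\V$, and $N$ is a monoid in $\V$. The
functor $B\times(-)^N$ is a strong comonad, with
\[
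 \varepsilon(b,\psi)=\psi(e),\qquad
 \delta(b,\psi)=\bigl(b,\lambda f.\,(b,\lambda g.\,\psi(fg))\bigr).
\]
Define
\[
 QX=\{(b,\psi)\in B\times X^N:\text{if $b=o$, then $\psi$ is constant
 on $F$}\}.
\]
This subset is closed under joins of chains, since chains in $B$ are
eventually constant. For $f\in F$, the map $\lambda g.\,\psi(fg)$ is
constant at $\psi(f)$, from which it follows that $\delta$ maps $QX$
into $QQX$. So $Q$ is a strong comonad, with $Q1=B$. We use the notation
of Proposition~\ref{prop:round}, and show that $\kappa$ is not
surjective.

Define $m^j\in M$ by $m^j(b,\psi)=\psi(f_j)$. The elements $m^j$ and
$m^{j+1}$ are comparable, and they agree on every $(o,\psi)\in QX$. Let
$\mu\colon B\to M$ send $o$ to the larger of them, and every $d_k$ to
the smaller. By~\eqref{eq:get}, $\get(\mu)$ is the smaller. Hence
\[
 \varphi(m^j)=\varphi(m^0)\qquad
 \text{for all $j$ and all }(o,\varphi)\in Q^{\circ\bullet}X.
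\]
It follows that the maps $\sigma\colon Q^{\circ\bullet}X\to X$ given by
\[
 \sigma(d_k,\varphi)=\varphi(m^k),\qquad\sigma(o,\varphi)=\varphi(m^0)
\]
are monotone. They are natural in $X$, and they are continuous because
chains in $B$ are eventually constant.

Suppose that $\sigma=\kappa(n)$. Precomposing with the unit gives
$n(d_k,\psi)=\psi(f_k)$ for all $k$. Let $\chi\colon M\to1+1$ be the
characteristic function of the connected component of $m^0$. Since $o$
is the top of $B$, we have $\get(\mu)\leqslant\mu(o)$ for every
$\mu\in M^B$, and so $(o,\chi)\in Q^{\circ\bullet}(1+1)$. Therefore
$\chi(n)=\sigma(o,\chi)=\chi(m^0)$, so that $n$ is joined to $m^0$ by a
finite number $\ell$ of comparabilities in $M$. Evaluating at
$(d_{\ell+1},\mathrm{id}_N)\in QN$, we find that $f_{\ell+1}$ is joined
to $f_0$ by $\ell$ comparabilities in $N$. This is impossible, so
$Q^\circ$ is not a fixpoint.
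\end{proof}

\subsection{Discrete arities}
The counterexample uses an operation $\get$ whose arity has a
non-trivial order. We end by showing that some such operation is needed.

\begin{Defn}[Discretely generated monad]
Let $T$ be a strong monad on $\V$. Call a family of subsets
$SA\subseteq TA$ \emph{closed} if it contains the variables and is
closed under substitution and joins of $\omega$-chains. We say that $T$
is \emph{discretely generated} if the only closed family with $SD=TD$
for all discrete $D$ is $T$ itself.
\end{Defn}

This includes the monads presented by operations of discrete arity, such
as those of the discrete Lawvere theories of Hyland and
Power~\cite{HP}: for these, $SA$ is a submodel of the free model $TA$
which contains the generators.

\begin{Prop}\label{prop:discrete}
If $Q1$ is discrete, then $Q^\circ$ is a fixpoint. If $T$ is discretely
generated, then $T^\bullet$ is a fixpoint.
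\end{Prop}

\begin{proof}
Suppose that $B=Q1$ is discrete. For $b\in B$, define $r_b\colon M\to M$
by $r_b(m)=\get(\nu)$, where $\nu(b)=m$ and $\nu(x)=\ast$ for $x\ne b$.
By~\eqref{eq:get}, $r_b(m)$ depends only on the values of $m$ over $b$.
So $r_b(\get(\mu))=r_b(\mu(b))$, and $(b,r_b)\in Q^{\circ\bullet}M$.
Moreover $\varphi r_b=\varphi$ for every
$(b,\varphi)\in Q^{\circ\bullet}X$. Hence any
$\sigma\in(Q^{\circ\bullet})^\circ1$ satisfies
\[
 \sigma(b,\varphi)=\sigma(b,\varphi r_b)=\varphi(\sigma(b,r_b))
 =\varphi\bigl(\get(\lambda x.\,\sigma(x,r_x))\bigr).
\]
So the split monomorphism $\kappa$ is surjective, and thus invertible.

Now let $T$ be discretely generated. Let $SA$ consist of those $t\in TA$
such that $\beta(t)=\beta'(t)$ whenever $\beta\leqslant\beta'$ in
$T^\bullet1$. This family contains the variables, is closed under joins,
and has $SD=TD$ for discrete $D$. It is closed under substitution, since
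$\beta(t(u))=(\partial_{t^\flat}\beta)(u_{\beta(t)})$ and
$\partial_{t^\flat}$ is monotone. So $S=T$, which says that $T^\bullet1$
is discrete. By the first part, $T^{\bullet\circ}$ is a fixpoint, and by
Lemma~\ref{lem:iterate}, so is $T^\bullet$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR}
{\sc Ad\'amek, J., and Rosick\'y, J.}
\emph{Locally presentable and accessible categories}.
Cambridge University Press, 1994.

\bibitem{AU}
{\sc Ahman, D., and Uustalu, T.}
Taking updates seriously.
In \emph{Proceedings of the 6th International Workshop on Bidirectional
Transformations} (2017), pp.~59--73.

\bibitem{BMSS}
{\sc Birkedal, L., M{\o}gelberg, R.~E., Schwinghammer, J., and
St{\o}vring, K.}
First steps in synthetic guarded domain theory: step-indexing in the
topos of trees.
\emph{Logical Methods in Computer Science 8}, 4 (2012).

\bibitem{Caramello}
{\sc Caramello, O.}
Topologies for intermediate logics. arXiv:1205.2547, 2012.

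\bibitem{FCS}
{\sc Fairbanks, A.~D., Carlson, K., and Spivak, D.~I.}
Comonads as spaces. arXiv:2607.15091, 2026.

\bibitem{GK}
{\sc Gambino, N., and Kock, J.}
Polynomial functors and polynomial monads.
\emph{Mathematical Proceedings of the Cambridge Philosophical Society
154} (2013), 153--192.

\bibitem{Garner}
{\sc Garner, R.}
The costructure--cosemantics adjunction for comodels for computational
effects.
\emph{Mathematical Structures in Computer Science 32} (2022). Section
numbers refer to the 2020 preprint, arXiv:2011.14520.

\bibitem{GRW}
{\sc Garner, R., Renata, A., and Wu, N.}
Stone duality for monads. In \emph{MFPS 2026}. arXiv:2603.25710.

\bibitem{HP}
{\sc Hyland, M., and Power, J.}
Discrete Lawvere theories and computational effects.
\emph{Theoretical Computer Science 366} (2006), 144--162.

\bibitem{Johnstone}
{\sc Johnstone, P.~T.}
Conditions related to De Morgan's law.
In \emph{Applications of sheaves}, vol.~753 of \emph{Lecture Notes in
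Mathematics}. Springer, 1979, pp.~479--491.

\bibitem{KRU}
{\sc Katsumata, S., Rivas, E., and Uustalu, T.}
Interaction laws of monads and comonads.
In \emph{LICS 2020}. arXiv:1912.13477.

\bibitem{MRU}
{\sc McDermott, D., Rivas, E., and Uustalu, T.}
Sweedler theory of monads.
In \emph{FoSSaCS 2022}, vol.~13242 of \emph{Lecture Notes in Computer
Science}. Springer, 2022.

\bibitem{Moggi}
{\sc Moggi, E.}
Notions of computation and monads.
\emph{Information and Computation 93} (1991), 55--92.

\bibitem{PP}
{\sc Plotkin, G., and Power, J.}
Notions of computation determine monads.
In \emph{FoSSaCS 2002}, vol.~2303 of \emph{Lecture Notes in Computer
Science}. Springer, 2002, pp.~342--356.

\bibitem{PS}
{\sc Power, J., and Shkaravska, O.}
From comodels to coalgebras: state and arrays.
\emph{Electronic Notes in Theoretical Computer Science 106} (2004),
297--314.

\bibitem{SS}
{\sc Shapiro, B.~T., and Spivak, D.~I.}
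Structures on categories of polynomials. arXiv:2305.00167, 2023.

\bibitem{Uustalu}
{\sc Uustalu, T.}
Stateful runners of effectful computations.
\emph{Electronic Notes in Theoretical Computer Science 319} (2015),
403--421.

\end{thebibliography}
\end{document}
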